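\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Cuttil}{\widetilde{\Cut}}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\lTC}{\ell\mathsf{TC}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\interior}{int}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
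\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title{Efficient topological complexity via fibers of tangent cut loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficient topological complexity of a closed Riemannian manifold counts the continuous rules needed for a motion planner of least possible average length. B\l{}aszczyk and Carrasquel-Vera showed that it exceeds topological complexity by at most one and asked whether the two numbers always agree. We show that they do not. The proof rests on a lower bound coming from parts of the total cut locus over which the tangent cut locus has large fibers. Our examples are simply connected, being products of a projective bundle over a sphere with round three-spheres. We also prove that the two numbers agree for every metric if the topological complexity is large compared to the dimension.
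\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Efficient topological complexity is an integer attached to a compact Riemannian manifold. It was introduced by Z.~B\l{}aszczyk and J.~Carrasquel-Vera in \cite{BCV} as a variant of M.~Farber's topological complexity \cite{Far03} which takes the lengths of paths into account. Let $(M,g)$ be a closed Riemannian manifold with distance function $d$, and consider the fibration
$$\ev\colon C^0([0,1],M)\to M\times M,\qquad \ev(\omega)=(\omega(0),\omega(1)).$$
A motion planner with $k$ rules is a section $s$ of $\ev$ which is continuous on each of $k$ disjoint locally compact sets covering $M\times M$. The least possible $k$ is the topological complexity $\TC(M)$. The planner is \emph{efficient} if the average length of the paths $s(x,y)$ equals the average of $d(x,y)$. The least number of rules of an efficient planner is the \emph{efficient topological complexity} $\lTC(M,g)$.

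The main result of \cite{BCV} is the estimate
\begin{equation}\label{eq_bcv}
\TC(M)\leq \lTC(M,g)\leq \TC(M)+1 .
\end{equation}
Its authors observed that the two invariants differ for a hemisphere, which has a boundary, and asked whether $\lTC(M,g)=\TC(M)$ for all closed orientable Riemannian manifolds. In other words, can efficiency always be achieved without an additional rule? The question is recorded as open by D.~Recio-Mitter in \cite[Section 1]{RM}, and we know of no later progress on it. Recio-Mitter studied the geodesic complexity $\GC(M,g)$, for which \emph{every} path must be a minimal geodesic, and showed that $\GC-\TC$ is unbounded. His lower bounds do not carry over to $\lTC$, because an efficient planner may use arbitrary paths on a null set, for instance on the whole total cut locus $\Cut(M)\subseteq M\times M$. \medskip

In this article we answer the question in the negative. Our starting point is an idea of S.~Mescher and M.~Stegemeyer \cite{MS}. They study the exponential map
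$$\Exp\colon \Cuttil(M)\to\Cut(M)$$
from the total tangent cut locus to the total cut locus. They single out pieces of $\Cut(M)$ over which it is a fibration, lift geodesic motion planners to $\Cuttil(M)$ by taking initial velocities, and bound $\GC(M,g)$ by sectional categories over these pieces. Even if there is only one piece, their upper and lower bounds differ by one, see \cite[Corollary 3.5]{MS}. This is exactly the margin at stake in \eqref{eq_bcv}.

We show that the missing rule is forced when the fibers are large. Call a compact set $C\subseteq\Cut(M)$ \emph{thick} if the fibers of $\Exp$ over $C$ are infinite, uniformly in the sense of Definition \ref{def_thick}. The basic example is a compact piece over which $\Exp$ is a fiber bundle with infinite fiber. Write $\TC_M(C)$ for the sectional category of $\ev$ over $C$.

\begin{thm}[Theorem \ref{theorem_thick}]
Let $(M,g)$ be a closed Riemannian manifold and let $C\subseteq \Cut(M)$ be thick. Then
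$$\lTC(M,g)\geq \TC_M(C)+1 .$$
\end{thm}

In particular, $\lTC(X\times\Sph^3)\geq \TC(X)+1$ for the product of any closed Riemannian manifold $X$ with a round three-sphere. We construct a closed manifold $X$ whose topological complexity does not grow under this product, and so obtain our main result.

\begin{thm}[Theorem \ref{theorem_main}]
There are closed simply connected Riemannian manifolds $(M,g)$ with
$$\lTC(M,g)=\TC(M)+1 .$$
One can take $M=N\times(\Sph^3)^j$, where $N$ is a $\CC P^2$-bundle over a sphere with an arbitrary metric, $j$ is a suitable positive integer and the three-spheres are round.
\end{thm}

The bundle $N$ is twisted by a map between spheres which survives many suspensions but is stably trivial. The use of such maps goes back to N.~Iwase's counterexamples to Ganea's conjecture on Lusternik--Schnirelmann category \cite{Iwa98,Iwa02}. Their relation to fiberwise stabilization is studied in \cite{SST,Van}. For topological complexity, J.~Gonz\'alez, M.~Grant and L.~Vandembroucq \cite{GGV} showed that the product inequality can be strict for the product of a finite complex and a sphere. We need a closed manifold and no growth at all, and we work with spaces of sections instead of Hopf invariants. The manifold $N$ is explicit, whereas $j$ is only located in an explicit finite range.

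Our last result shows that the question has a positive answer in a stable range.

\begin{thm}[Theorem \ref{theorem_stable}]
Let $M$ be a closed $(r-1)$-connected manifold, where $r\geq1$. If $r\cdot(\TC(M)-1)>\dim M$, then $\lTC(M,g)=\TC(M)$ for every Riemannian metric $g$ on $M$.
\end{thm}

The article has the following structure. Section \ref{sec_basics} contains the definitions and some elementary facts. The lower bound from thick sets is proved in Section \ref{sec_thick}. In Section \ref{sec_bundles} we estimate the category of bundles which are pulled back along stably trivial maps. The examples are constructed in Section \ref{sec_example}, and Section \ref{sec_stable} treats the stable range.

\section{Efficient topological complexity and the total cut locus}\label{sec_basics}

In this section we fix our notation and collect the facts on motion planners and cut loci that are used later. Closed manifolds are smooth, connected and of positive dimension. The sectional category $\secat$ of a fibration is the least number of open sets which cover the base and admit continuous local sections, see \cite{Sch}. The invariants $\cat$, $\TC$ and $\lTC$ likewise count sets. This agrees with \cite{MS}, and our values exceed those of \cite{RM} by one.

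\begin{definition}
Let $(M,g)$ be a closed Riemannian manifold and let $L(\omega)\in[0,\infty]$ denote the length of a path $\omega$.
\begin{enumerate}
\item A \emph{motion planner with $k$ rules} consists of a partition of $M\times M$ into locally compact sets $A_1,\dots,A_k$ and a section $s$ of $\ev$ whose restriction to each $A_i$ is continuous.
\item The planner is \emph{efficient} if $\int_{M\times M}L\circ s=\int_{M\times M}d$. The least number of rules of an efficient planner is denoted by $\lTC(M,g)$.
\item For $C\subseteq M\times M$ we let $\TC_M(C)$ be the sectional category of $\ev^{-1}(C)\to C$. Thus $\TC(M)=\TC_M(M\times M)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem_ae}
Since $L\circ s\geq d$, a planner is efficient if and only if $L(s(z))=d(z)$ for almost every $z\in M\times M$. For such a point $z$, the path $s(z)$ is a monotone reparametrization of a minimal geodesic. In particular, $\lTC(M,g)\leq\GC(M,g)$.
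\end{remark}

Both parts of the next lemma are standard, compare \cite{Far04}.

\begin{lemma}\label{lemma_covers}
Let $M$ be a closed manifold.
\begin{enumerate}
\item If $\ev$ has a continuous section over a locally compact set $A\subseteq M\times M$, then it has one over an open neighborhood of $A$.
\item Let $C\subseteq M\times M$ be covered by relatively open sets $V_1,\dots,V_k$ admitting continuous sections of $\ev$. If $V_1\cap\dots\cap V_k=\emptyset$, then $\TC_M(C)\leq k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $A$ is closed in some open set $U$. Embed $M$ in a Euclidean space. The section and the two projections define a map $(A\times[0,1])\cup(U\times\{0,1\})\to M$. By Tietze's theorem it extends to a map from $U\times[0,1]$ to the Euclidean space. The points of $U$ whose paths stay in a given open tubular neighborhood of $M$ form an open set containing $A$. Retracting these paths to $M$ gives the section.

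(2) Choose a partition of unity $t_1,\dots,t_k$ subordinate to the cover. For a nonempty proper subset $S\subset\{1,\dots,k\}$ put
$$W_S=\{z\in C\mid t_i(z)>t_l(z)\text{ for all }i\in S,\ l\notin S\}.$$
This set is open and lies in $V_i$ for each $i\in S$. The $W_S$ cover $C$, because at each point some $t_l$ vanishes. Distinct subsets of the same cardinality give disjoint sets $W_S$. Hence the $k-1$ open sets $\bigcup_{\#S=l}W_S$, where $1\leq l\leq k-1$, admit continuous sections.
\end{proof}

For $v\in T_xM$ put $\Exp(v)=(x,\exp_x v)$, and let
$$\D=\{v\in TM\mid \|v\|=d(\Exp(v))\}.$$
This is the compact set of initial velocities of minimal geodesics $[0,1]\to M$. The \emph{total tangent cut locus} $\Cuttil(M)$ consists of those $v\in\D$ with $cv\notin\D$ for all $c>1$. The \emph{total cut locus} is $\Cut(M)=\Exp(\Cuttil(M))$. We use the following standard facts, see \cite[Chapter 10]{Lee} and \cite{BCV}. The set $\Cut(M)$ is compact, has measure zero and is disjoint from the diagonal. The set $\D^\circ=\D\setminus\Cuttil(M)$ is dense in $\D$, and
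\begin{equation}\label{eq_homeo}
\Exp\colon\D^\circ\to (M\times M)\setminus\Cut(M)
\end{equation}
is a homeomorphism.

The inverse of \eqref{eq_homeo} provides one rule which consists of minimal geodesics and is defined almost everywhere. An open cover of $\Cut(M)$ can be turned into a partition into locally compact sets by taking successive differences. Hence
\begin{equation}\label{eq_upper}
\lTC(M,g)\leq\TC_M(\Cut(M))+1\leq \TC(M)+1 .
\end{equation}
This is how the upper bound in \eqref{eq_bcv} is obtained in \cite{BCV}.

\section{Thick subsets of cut loci}\label{sec_thick}

In this section we prove a lower bound that complements \eqref{eq_upper}. Fix a distance function on $\D$ which induces its topology. Since $\D$ is compact, the following notion does not depend on this choice.

\begin{definition}\label{def_thick}
A nonempty compact set $C\subseteq\Cut(M)$ is \emph{thick} if for every $k\in\NN$ there is an $\varepsilon>0$ such that, for each $z\in C$, the fiber $\Exp^{-1}(z)\cap\Cuttil(M)$ contains $k$ points at mutual distances at least $\varepsilon$.
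\end{definition}

\begin{example}\label{ex_thick}
\begin{enumerate}
\item Let $C\subseteq\Cut(M)$ be nonempty and compact. If $\Exp^{-1}(C)\cap\Cuttil(M)\to C$ is a fiber bundle with infinite fiber, then $C$ is thick. Indeed, $C$ is covered by finitely many compact sets, over each of which there are $k$ continuous sections with disjoint images.
\item Let $M=X\times\Sph^n$ be the Riemannian product of a closed manifold $X$ and a round sphere, where $n\geq 2$. Fix $a\in\Sph^n$ and put
$$C=\{((x,a),(y,-a))\mid x,y\in X\}.$$
A geodesic in a product is minimal if and only if both components are minimal. So the fiber over a point of $C$ is the product of a nonempty subset of $T_xX$ and the tangent cut locus of $a$, which is a fixed $(n-1)$-sphere. Therefore $C$ is a thick subset of $\Cut(M)$.
\end{enumerate}
\end{example}

In the proof of \cite[Theorem 3.4]{MS}, a geodesic motion planner is lifted to the tangent cut locus by taking initial velocities. An efficient planner need not use any geodesics over the cut locus. We therefore lift it over the complement and pass to closures.

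\begin{theorem}\label{theorem_thick}
Let $(M,g)$ be a closed Riemannian manifold and let $C\subseteq \Cut(M)$ be thick. Then
$$\lTC(M,g)\geq \TC_M(C)+1 .$$
\end{theorem}
\begin{proof}
Let $s$ be an efficient planner with domains of continuity $A_1,\dots,A_k$. Put
$$R=\{z\in(M\times M)\setminus\Cut(M)\mid L(s(z))=d(z)\},$$
and let $\D_i$ be the closure in $\D$ of $\D^\circ\cap\Exp^{-1}(R\cap A_i)$. By Remark \ref{rem_ae}, the set $R$ is dense in the complement of $\Cut(M)$. Since \eqref{eq_homeo} is a homeomorphism and $\D^\circ$ is dense in $\D$, it follows that
\begin{equation}\label{eq_cover}
\D=\D_1\cup\dots\cup\D_k .
\end{equation}

We claim that a point $z\in A_i$ has at most one preimage in $\D_i$. Let $v\in\D_i$ satisfy $\Exp(v)=z$. Choose $v_n\in\D^\circ$ with $v_n\to v$ and $z_n:=\Exp(v_n)\in R\cap A_i$. There is only one minimal geodesic for the pair $z_n$, so the image of $s(z_n)$ is the segment $\{\exp(cv_n)\mid c\in[0,1]\}$. Since $s$ is continuous on $A_i$, the paths $s(z_n)$ converge uniformly to $s(z)$. Hence the image of $s(z)$ is $\{\exp(cv)\mid c\in[0,1]\}$. A minimal geodesic $[0,1]\to M$ is determined by its initial point and its image. So $v$ is determined by $s(z)$, which proves the claim.

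Choose $\varepsilon>0$ as in Definition \ref{def_thick} for $k+1$ points. Let $F_i$ be the set of those $z\in C$ which have two preimages in $\D_i$ at distance at least $\varepsilon$. This set is closed because $\D_i$ is compact, and it is disjoint from $A_i$ by the claim. By \eqref{eq_cover} and the pigeonhole principle,
$$C=F_1\cup\dots\cup F_k .$$
By Lemma \ref{lemma_covers}.(1) there are open sets $U_i\supseteq A_i$ admitting continuous sections of $\ev$. The sets $V_i=(U_i\cap C)\setminus F_i$ are open in $C$. They cover $C$, since $V_i\supseteq A_i\cap C$. They have no common point, since the $F_i$ cover $C$. Lemma \ref{lemma_covers}.(2) yields $\TC_M(C)\leq k-1$.
\end{proof}

Together with \eqref{eq_upper} and Example \ref{ex_thick}.(1), this gives an exact counterpart of \cite[Corollary 3.5]{MS} for efficient planners.

\begin{cor}
Let $(M,g)$ be a closed Riemannian manifold. If $\Exp\colon\Cuttil(M)\to\Cut(M)$ is a fiber bundle with infinite fiber, then $\lTC(M,g)=\TC_M(\Cut(M))+1$.
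\end{cor}

The consequence needed for our examples is the following.

\begin{cor}\label{cor_product}
Let $(M,g)$ be the Riemannian product of a closed Riemannian manifold $X$ and a round sphere of dimension at least two. Then $\lTC(M,g)\geq\TC(X)+1$.
\end{cor}
\begin{proof}
Let $C\cong X\times X$ be the thick set of Example \ref{ex_thick}.(2). Projecting paths to $X$ shows that $\TC_M(C)\geq\TC(X)$. Now apply Theorem \ref{theorem_thick}.
\end{proof}

\section{Bundles pulled back along stably trivial maps}\label{sec_bundles}

The product of a closed manifold $K$ with a sphere has category at most $\cat(K)+1$. In this section we show that, in a range of dimensions, this bound persists if the product is twisted by a stably trivial map.

For a pointed space $Z$, let $J_k(Z)\to Z$ be the $k$-fold fiberwise join of the based path fibration. A point over $z$ is a formal convex combination $\sum_{i=1}^k t_i\omega_i$ of paths from the base point to $z$. The $k$ slots are ordered, and $\omega_i$ is ignored when $t_i=0$. This construction is a continuous functor for pointed maps. A connected finite complex $Z$ satisfies $\cat(Z)\leq k$ if and only if the fibration $J_k(Z)\to Z$ has a section, see \cite{Sch} or \cite{CLOT}. The fiber is the $k$-fold join of $\Omega Z$. It is $(2k-2)$-connected if $Z$ is simply connected.

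We will use twice that the boundary homomorphism of a fibration over $\Sph^{b+1}$ satisfies
\begin{equation}\label{eq_boundary}
\partial(\Sigma\gamma)=\partial(\mathrm{id})\circ\gamma\qquad\text{for all }\gamma\in\pi_a(\Sph^b),
\end{equation}
and that $\Sigma\gamma$ has a pointed lift to the total space if and only if this class vanishes.

\begin{lemma}\label{lemma_sections}
Let $(Z,K)$ be a finite CW pair and let $E\to Z$ be a fibration with $c$-connected fibers and a section $\sigma$. Let $\mathcal S$ be the space of sections which agree with $\sigma$ on $K$. If $\gamma\in\pi_a(\Sph^b)$ is stably trivial and $a+\dim Z\leq 2c$, then $\delta\circ\gamma=0$ for every $\delta\in\pi_b(\mathcal S,\sigma)$.
\end{lemma}
\begin{proof}
Choose $n$ with $\Sigma^n\gamma=0$. Up to fiberwise equivalence we may assume that $\sigma$ makes $E$ a well-sectioned fibration. By Freudenthal's theorem the fiberwise map $E\to\Omega^n_Z\Sigma^n_ZE$ is $(2c+1)$-connected on fibers. Induction over the cells of $(Z,K)$ shows that the induced map
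$$\mathcal S\to\Omega^n\mathcal S'$$
is $(2c+1-\dim Z)$-connected. Here $\mathcal S'$ is the space of sections of $\Sigma_Z^nE$ which equal the base section on $K$. This map is therefore injective on $\pi_a$. The adjoint of the image of $\delta\circ\gamma$ factors through $\Sigma^n\gamma$, so it is zero.
\end{proof}

The next lemma is the usual product inequality, with control over one fiber.

\begin{lemma}\label{lemma_product}
Let $K$ be a connected pointed finite complex with $\cat(K)\le k-1$. Then $J_k(\Sph^2\times K)\to \Sph^2\times K$ has a section whose restriction to $\{*\}\times K$ is induced by a section of $J_k(K)\to K$.
\end{lemma}
\begin{proof}
Let $\sum_{i=1}^{k-1}t_i(x)\omega_i(x)$ be a section of $J_{k-1}(K)\subseteq J_k(K)$. Choose continuous families of paths from $*$ to $y$ in $\Sph^2$, namely $\ell_0(y)$ for $y\neq-*$ and $\ell_1(y)$ for $y\neq *$, with $\ell_0(*)$ constant. For $y$ in a cap around $*$ use $\sum_i t_i(x)(\ell_0(y),\omega_i(x))$. In a cap around $-*$ use the same formula with $\ell_1$.

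Divide the remaining annulus into $k-1$ concentric bands. While crossing the $i$-th band, first move the weight $t_i(x)$ linearly from slot $i$ to the unused slot $k$, with both slots carrying $(\ell_0(y),\omega_i(x))$. Then move it back to slot $i$, which now carries $(\ell_1(y),\omega_i(x))$. This defines a continuous section with the required restriction.
\end{proof}

\begin{theorem}\label{theorem_bundle}
Let $K$ be a closed simply connected manifold and let $Y_0\to\Sph^{b+3}$, where $b\geq1$, be a bundle with fiber $K$ whose structure group is a compact Lie group acting smoothly. Let $\gamma\in\pi_a(\Sph^b)$ be stably trivial and let $Y\to\Sph^{a+3}$ be the pullback of $Y_0$ along $\Sigma^3\gamma$. If
$$\cat(K)\leq k-1\qquad\text{and}\qquad\dim Y\leq 4k-3,$$
then $\cat(Y)\leq k$.
\end{theorem}
\begin{proof}
Put $T=\Sph^{a+1}$, $T_0=\Sph^{b+1}$ and $f=\Sigma\gamma\colon T\to T_0$. Then $Y$ is the pullback of $Y_0$ along
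$$\mathrm{id}\wedge f\colon\Sph^2\wedge T\to\Sph^2\wedge T_0 .$$
We identify the fibers over the base points with $K$ and choose a base point in $K$.

For $\tau\in T_0$ let $Z_\tau\to\Sph^2$ be the pullback of $Y_0$ along $y\mapsto y\wedge\tau$. Each $Z_\tau$ contains $K$ as its fiber over $*$, and $Z_*=\Sph^2\times K$. The $Z_\tau$ form a locally trivial family over $T_0$. The local trivializations can be chosen to be the identity on $K$, because the maps $y\mapsto y\wedge\tau$ are pointed.

Let $\sigma$ be a section of $J_k(Z_*)$ as in Lemma \ref{lemma_product}, and let $\sigma_K$ be the section of $J_k(K)$ which induces its restriction. Denote by $\mathcal S_\tau$ the space of sections of $J_k(Z_\tau)\to Z_\tau$ whose restriction to $K$ is induced by $\sigma_K$. These spaces form a fiber bundle over $T_0$, and $\sigma\in\mathcal S_*$. The fibers of $J_k(Z_*)\to Z_*$ are $(2k-2)$-connected, and
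$$a+\dim Z_*=\dim Y-1\leq 2(2k-2).$$
By Lemma \ref{lemma_sections} and \eqref{eq_boundary}, the map $f$ lifts to this bundle. We thus obtain a continuous family of sections $\sigma_\tau\in\mathcal S_{f(\tau)}$, indexed by $\tau\in T$.

For $\tau\in T$, the space $Z_{f(\tau)}$ is also the pullback of $Y$ along $y\mapsto y\wedge\tau$. So it comes with a pointed map to $Y$ which is the identity on $K$. Consider the composites
$$Z_{f(\tau)}\xrightarrow{\ \sigma_\tau\ }J_k(Z_{f(\tau)})\longrightarrow J_k(Y).$$
They depend continuously on $\tau$, and their restrictions to $K$ do not depend on $\tau$. Let
$$\kappa\colon\Sph^2\wedge T_+=(\Sph^2\times T)/(\{*\}\times T)\to\Sph^2\wedge T$$
be the quotient map. The above composites then assemble to a lift $\kappa^*Y\to J_k(Y)$ of the canonical map $\kappa^*Y\to Y$.

The splitting $\Sph^2\wedge T_+\simeq\Sph^2\vee(\Sph^2\wedge T)$ gives a map $u$ with $\kappa\circ u\simeq\mathrm{id}$. The bundle map $u^*\kappa^*Y\to Y$ covers $\kappa\circ u$ and is therefore a homotopy equivalence. It factors through $\kappa^*Y$, so it lifts to $J_k(Y)$. Hence the fibration $J_k(Y)\to Y$ has a section up to homotopy, and consequently a section.
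\end{proof}

\section{A projective bundle over a sphere}\label{sec_example}

In this section we construct the manifolds of the main theorem. \emph{Throughout, we fix a prime $p\geq 11$ and put}
$$q=2(p-1),\qquad m=p^{11},\qquad t=qm+4 .$$
We use the following results on the homotopy groups of spheres.
\begin{enumerate}
\item[(a)] For $0<i<2p-3$, the stable stem $\pi_i^s$ is finite of order prime to $p$. The $p$-primary part of $\pi^s_{2p-3}$ lies in the image of the $J$-homomorphism. See \cite[Chapter XIII]{Tod} and \cite{Ada}.
\item[(b)] For every $i\geq1$ there is an element $\alpha_i\in\pi_{qi+2}(\Sph^3)$ of order $p$ whose complex $e$-invariant has order $p$ in $\QQ/\ZZ$. See \cite[Chapter XIII]{Tod}, \cite[Section 12]{Ada} and \cite{Gra69}.
\item[(c)] The $p$-primary torsion of $\pi_*(\Sph^{2n+1})$ is annihilated by $p^n$. See \cite{CMN}.
\end{enumerate}
Put
$$\gamma=\alpha_1\circ\Sigma^{2p-3}\alpha_{m-1}\in\pi_{t-3}(\Sph^3).$$
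Unstable elements of this kind were studied by B.~Gray \cite{Gra84}. We do not claim the following lemma as new, but we include a short proof.

\begin{lemma}\label{lemma_gamma}
The class $\gamma$ is stably trivial, and $\Sigma^{20}\gamma\in\pi_{t+17}(\Sph^{23})$ has order $p$.
\end{lemma}
\begin{proof}
By (a), the stable class of $\alpha_1$ is $J(x)$ for some $x\in\pi_{2p-3}(SO)$. Hence the stable class of $\gamma$ is $\pm J(x\circ\Sigma^{2p-6}\alpha_{m-1})$. The argument of $J$ lies in $\pi_{qm-2}(SO)$. This group is zero, since $qm-2\equiv2\bmod 4$.

Clearly $p\gamma=0$. Write $\Sigma^{20}\gamma=\varphi\circ\chi$, where $\varphi\colon\Sph^{22+q}\to\Sph^{23}$ is a suspension of $\alpha_1$ and $\chi$ is a suspension of $\alpha_{m-1}$. Assume that this composite is zero. Then $\varphi$ extends over the mapping cone of $\chi$ to a map
$$\overline\varphi\colon C_\chi=\Sph^{22+q}\cup_\chi e^{22+qm}\to\Sph^{23}.$$
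Since $p\chi=0$, there is a map $h\colon\Sph^{22+qm}\to C_\chi$ of degree $p$ on the top cell. We compute the $e$-invariant of $\theta=\overline\varphi\circ h\in\pi_{22+qm}(\Sph^{23})$.

Apart from the base point, the complex $\Sigma C_{\overline\varphi}$ has three cells, of dimensions $24$, $24+q$ and $24+qm$. Let $x_0,x_1,x_2$ be the corresponding cohomology classes. The Chern character identifies its reduced $K$-theory with a lattice having a basis
$$\zeta_0=x_0+e_1x_1+e_3x_2,\qquad\zeta_1=x_1+e_2x_2,\qquad\zeta_2=x_2,$$
where $e_1,e_2,e_3\in\QQ$. Up to sign, $e_1$ and $e_2$ represent the $e$-invariants of $\alpha_1$ and $\alpha_{m-1}$. By (b), both have $p$-adic valuation $-1$. The map $\Sigma C_\theta\to\Sigma C_{\overline\varphi}$ induced by $h$ shows that $\pm pe_3$ represents the $e$-invariant of $\theta$.

Put $w=(1+p)^{p-1}$. The operator $\Psi=(1+p)^{-12}\psi^{1+p}$, where $\psi^{1+p}$ is the Adams operation, preserves the $p$-localized lattice. It multiplies $x_0,x_1,x_2$ by $1,w,w^m$, respectively. The valuations of $w-1$ and $w^m-1$ are $1$ and $12$. In particular $(w-1)e_1\in\ZZ_{(p)}$, so
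$$\Psi\zeta_0-\zeta_0-(w-1)e_1\zeta_1=\big((w^m-1)e_3-(w-1)e_1e_2\big)\zeta_2$$
lies in the $p$-localized lattice. As $(w-1)e_1e_2$ has valuation $-1$, so does $(w^m-1)e_3$. Thus $pe_3$ has valuation $-12$, and the order of $\theta$ is divisible by $p^{12}$. This contradicts (c) for $n=11$.
\end{proof}

Let $\xi$ be the tangent bundle of $\Sph^6$ with an almost complex structure. It has complex rank three and satisfies $c_1(\xi)=c_2(\xi)=0$ and $\langle c_3(\xi),[\Sph^6]\rangle=2$. We consider the complex projective bundles
$$N_0=P(\xi)\to\Sph^6\qquad\text{and}\qquad N=P\big((\Sigma^3\gamma)^*\xi\big)\to\Sph^t .$$
After choosing a smooth structure on the pulled back vector bundle, $N$ is a closed simply connected manifold of dimension $t+4$.

We first use that $\gamma$ survives twenty suspensions. The passage from motion planners to sections of a sum of line bundles follows \cite{FTY}.

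\begin{prop}\label{prop_lower}
The manifold $N$ satisfies $\TC(N)\geq8$.
\end{prop}
\begin{proof}
We write $\lambda$ for the tautological line bundles of $N$, $N_0$ and $\CC P^2$. On a product of two of these spaces we put $\Lambda=\Hom(\mathrm{pr}_2^*\lambda,\mathrm{pr}_1^*\lambda)$. Assume that $\TC(N)\leq7$. On an open subset of $N\times N$ which admits a section of $\ev$, the two projections are homotopic, so $\Lambda$ is trivial there. A partition of unity then gives a nowhere vanishing section of $\Lambda^{\oplus7}$ over $N\times N$. We restrict it to $N\times\CC P^2$, where $\CC P^2\subset N$ is a fiber.

The manifold $N_0\times\CC P^2$ is a bundle over $\Sph^6$ with fiber $K=\CC P^2\times\CC P^2$. Let $\mathcal G\to\Sph^6$ be the bundle whose fiber over a point is the space of unit sections of $\Lambda^{\oplus7}$ over the corresponding copy of $K$. Its typical fiber $\Gamma$ is the space of sections of an $\Sph^{13}$-bundle over the $8$-manifold $K$. Hence $\Gamma$ is $4$-connected, and base points play no role. Our section over $N\times\CC P^2$ defines a lift of $\Sigma^3\gamma$ to $\mathcal G$. By \eqref{eq_boundary},
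\begin{equation}\label{eq_vanish}
\delta\circ\Sigma^2\gamma=0,\qquad\text{where }\delta=\partial(\mathrm{id})\in\pi_5(\Gamma).
\end{equation}

We next describe $\delta$. Let $x$ and $y$ be the first Chern classes of $\lambda$ on $N_0$ and on $\CC P^2$. Then $x^3=\pm c_3(\xi)$, so $\langle x^5,[N_0]\rangle=\pm2$. The Euler number of $\Lambda^{\oplus7}$ over the $14$-manifold $N_0\times\CC P^2$ is therefore
$$\big\langle(x-y)^7,[N_0\times\CC P^2]\big\rangle=\pm2\binom72=\pm42 .$$
Over a disk $D^6\subset\Sph^6$ we identify the manifold with $D^6\times K$ and $\Lambda$ with a pullback from $K$. Choose a disk $D^8\subset K$ and a section of $\Lambda^{\oplus7}$ over $N_0\times\CC P^2$ whose zeros all lie in the interior of $D^6\times D^8$. After normalization it has degree $\pm42$ on the boundary of this box. It defines a section of $\mathcal G$ outside the interior of $D^6$, and the resulting map $\partial D^6\to\Gamma$ represents $\pm\delta$.

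Restricting sections to $K\setminus\interior D^8$ defines a fibration with total space $\Gamma$ and fiber $\Omega^8\Sph^{13}$. The image of our representative under this fibration extends over $D^6$. Hence $\delta$ is the image of the class $\pm42\in\pi_5(\Omega^8\Sph^{13})\cong\ZZ$.

Finally, we construct a map which detects $\delta$. A base section in $\Gamma$ splits $\Lambda^{\oplus7}|_K$ as $\RR\oplus\mu$, where $\mu$ has real rank $13$. It identifies $\Gamma$ with the space of sections of the fiberwise one-point compactification of $\mu$, based at the section at infinity. Since $\dim K=8$, there is a real vector bundle $\nu$ of rank $10$ with $\mu\oplus\nu\cong K\times\RR^{23}$. Every $s\in\Gamma$ then defines a pointed map on the Thom space,
$$\widehat s\colon\Th(\nu)\to\Sph^{23},\qquad \widehat s(v)=s(z)\wedge v\quad\text{for }v\in\nu_z .$$
The space $\Th(\nu)$ is $9$-connected, so $\pi_{18}(\Th(\nu))$ is stable. By (a) and the Atiyah--Hirzebruch spectral sequence, the Hurewicz map $\pi_{18}(\Th(\nu))\to H_{18}(\Th(\nu))\cong\ZZ$ is surjective after localization at $p$. Choose $u\colon\Sph^{18}\to\Th(\nu)$ of a degree $l$ prime to $p$, and define
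$$\rho\colon\Gamma\to\Omega^{18}\Sph^{23},\qquad\rho(s)=\widehat s\circ u .$$
Suppose that $s$ equals the base section outside $D^8$, so that $s\in\Omega^8\Sph^{13}$. Then $\widehat s$ is the collapse of $\Th(\nu)$ onto its top cell, followed by the tenfold suspension of $s$. Hence the adjoint of $\rho\circ\delta$ is a self-map of $\Sph^{23}$ of degree $\pm42\,l$.

Applying $\rho$ to \eqref{eq_vanish} and taking adjoints gives $42\,l\cdot\Sigma^{20}\gamma=0$. As $p\geq11$ does not divide $42\,l$, this contradicts Lemma \ref{lemma_gamma}.
\end{proof}

We now use that $\gamma$ is stably trivial. A factor $\Sph^3$ adds three to the dimension and one to the number of sets. Sufficiently many such factors therefore bring us into the range of Theorem \ref{theorem_bundle}.

\begin{prop}\label{prop_upper}
The manifold $N$ satisfies $\TC\big(N\times(\Sph^3)^{2t}\big)\leq 2t+7$.
\end{prop}
\begin{proof}
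Let $G$ be the Lie group $(\Sph^3)^{2t}$. By the product inequality,
$$\cat(\CC P^2\times\CC P^2\times G)\leq 2t+5 .$$
This space is the fiber of the bundle $N_0\times\CC P^2\times G\to\Sph^6$, whose pullback along $\Sigma^3\gamma$ is $N\times\CC P^2\times G$. The latter has dimension $7t+8\leq4(2t+6)-3$. Lemma \ref{lemma_gamma} and Theorem \ref{theorem_bundle} give
$$\cat(N\times\CC P^2\times G)\leq2t+6 .$$
This space is in turn the fiber of $N\times N_0\times G\to\Sph^6$. The pullback of that bundle is $N\times N\times G$, which has dimension $8t+8\leq4(2t+7)-3$. A second application of Theorem \ref{theorem_bundle} yields
$$\cat(N\times N\times G)\leq2t+7 .$$
Consider the map
$$(N\times G)\times(N\times G)\to N\times N\times G,\qquad((x,h_1),(y,h_2))\mapsto(x,y,h_1^{-1}h_2).$$
Suppose that an open set $U$ can be contracted in $N\times N\times G$ to the point $(x_0,x_0,1)$. Over the preimage of $U$ we obtain continuous families of paths from $x$ via $x_0$ to $y$, and from $1$ to $h_1^{-1}h_2$. Multiplying the latter on the left by $h_1$ gives a continuous section of $\ev$. Thus $\TC(N\times G)\leq\cat(N\times N\times G)$.
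\end{proof}

\begin{theorem}\label{theorem_main}
There is an integer $j\in\{1,\dots,2t\}$ with the following property. Let $M=N\times(\Sph^3)^j$, and let $g$ be the product of an arbitrary metric on $N$ and round metrics on the three-spheres. Then $M$ is closed and simply connected, and
$$\lTC(M,g)=\TC(M)+1 .$$
\end{theorem}
\begin{proof}
Put $M_j=N\times(\Sph^3)^j$ for $j\geq0$. By Propositions \ref{prop_lower} and \ref{prop_upper},
$$\sum_{j=1}^{2t}\big(\TC(M_j)-\TC(M_{j-1})\big)=\TC(M_{2t})-\TC(N)\leq2t-1 .$$
Hence there is a $j\in\{1,\dots,2t\}$ with $\TC(M_j)\leq\TC(M_{j-1})$. Applying Corollary \ref{cor_product} to $M_j=M_{j-1}\times\Sph^3$, we obtain
$$\lTC(M_j,g)\geq\TC(M_{j-1})+1\geq\TC(M_j)+1 .$$
The opposite inequality is \eqref{eq_upper}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Since $\dim N=2(p-1)p^{11}+8$, varying the prime gives examples in infinitely many dimensions. We have not tried to make the dimension small.
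\item The proof uses only that $g$ splits off one round three-sphere. We do not know whether the conclusion holds for every metric on $M$.
\end{enumerate}
\end{remark}

\section{Manifolds of large topological complexity}\label{sec_stable}

In this final section we show that efficiency costs no additional rule when $\TC(M)$ is large. We need two results from parametrized stable homotopy theory.

First, a fibration $E\to B$ has a stable Euler class $e\in H^0(B;\mathcal E)$. Here $\mathcal E$ is the parametrized suspension spectrum of the unreduced fiberwise suspension of $E$. The class is natural under restriction and vanishes if there is a section. Conversely, suppose that $e=0$, that the fibers are $c$-connected and that $B$ has the homotopy type of a complex of dimension at most $2c+1$. Then a section exists. See \cite[Section 3]{KW}.

Second, let $B$ be a closed manifold and let $W\subseteq B$ be a compact submanifold of codimension zero. Excision and Poincar\'e duality give an isomorphism
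\begin{equation}\label{eq_pd}
H^0(B,B\setminus\interior W;\mathcal E)\cong H_0(W;\mathcal E\wedge S^{-TB}).
\end{equation}
Under duality, the natural map to $H^0(B;\mathcal E)$ corresponds to the map induced in homology by the inclusion $W\subseteq B$. See \cite[Chapters 18--20]{MaySig}.

\begin{theorem}\label{theorem_stable}
Let $M$ be a closed $(r-1)$-connected manifold, where $r\geq1$. If $r\cdot(\TC(M)-1)>\dim M$, then $\lTC(M,g)=\TC(M)$ for every Riemannian metric $g$ on $M$.
\end{theorem}
\begin{proof}
Put $n=\dim M$, $k=\TC(M)$ and $B=M\times M$. Let $E\to B$ be the $(k-1)$-fold fiberwise join of $\ev$, and let $e$ be its stable Euler class. By \cite{Sch}, $E$ has a section over a subset $C$ if and only if $\TC_M(C)\leq k-1$. The fibers of $E$ are $(r(k-1)-2)$-connected, hence $(n-1)$-connected.

Let $U_1,\dots,U_k$ be an open cover of $B$ by sets admitting sections of $\ev$. Choose a compact submanifold $W\subseteq U_k$ of codimension zero whose interior contains $B\setminus(U_1\cup\dots\cup U_{k-1})$. Then $e$ vanishes on $B\setminus\interior W$. By \eqref{eq_pd}, its Poincar\'e dual comes from the homology of $W$.

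Let $V$ be a closed tubular neighborhood of the diagonal which is disjoint from $\Cut(M)$. The section over $U_k$ shows that the inclusion $W\subseteq B$ is homotopic to a map into $V$. The dual of $e$ therefore also comes from the homology of $V$. Using \eqref{eq_pd} again, we see that $e$ vanishes on $B\setminus\interior V$.

Every component of the compact $2n$-manifold $B\setminus\interior V$ has nonempty boundary. So this manifold has the homotopy type of a complex of dimension at most $2n-1=2(n-1)+1$, and $E$ has a section over it. It follows that $\TC_M(\Cut(M))\leq k-1$, and \eqref{eq_upper} gives $\lTC(M,g)\leq k$. The reverse inequality is part of \eqref{eq_bcv}.
\end{proof}

\begin{example}
The lens spaces $L(p;1)$ with $p\geq3$ have topological complexity six, see \cite[Corollary 15]{FG}. For metrics of constant curvature, \cite[Theorem 5.8]{MS} shows that their geodesic complexity is six or seven. Theorem \ref{theorem_stable} with $r=1$ gives $\lTC(L(p;1),g)=6$ for every metric $g$.
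\end{example}

\end{document}
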